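\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\gr}{\mathfrak{gr}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Me}{\mathcal{M}}
\newcommand{\Nu}{\mathcal{N}}
\newcommand{\SN}{\mathcal{SN}}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{On the least density of a nonreflexive Grothendieck space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that every nonreflexive Grothendieck space has density at least
$\max\{\non(\Me),\cov(\Me)\}$, and that there is a Grothendieck $C(K)$ space of
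density at most $\kappa$ whenever
$\kappa=\cof[\kappa]^\omega\geq\max\{\non(\Me),\non(\Nu)\}$. In a proper forcing
extension where the old reals are not null, or which has the Laver property, the
old algebra $\wp(\N)$ has the Grothendieck property if and only if the old reals
are not meager. We also show that each bound can be strict, that the least
density is not determined by the values in Cicho\'n's diagram, and that,
relative to large cardinals, the hypothesis $\kappa=\cof[\kappa]^\omega$ cannot
be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ is a Grothendieck space if weak$^*$ and weak convergence agree
for sequences in $X^*$. A Boolean algebra $\B$ with Stone space $S(\B)$ has the
Grothendieck property if $C(S(\B))$ is such a space. Brech \cite{Brech} proved
that $\wp(\N)\cap V$ has this property after forcing over $V$ with a product of
Sacks forcings. Consequently a Grothendieck $C(K)$ space can have density
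$\omega_1<\cc$. Our aim is to replace this consistency result by estimates which
hold in every model of set theory.

Let $\gr$ be the least size of an infinite Boolean algebra with the Grothendieck
property, and let $\gr^*$ be the least density of a nonreflexive Grothendieck
space. Then $\gr^*\leq\gr\leq\cc$. We write $\Me$, $\Nu$ and $\SN$ for the ideals
of meager, null and strong measure zero subsets of $2^\N$, and recall that
$\cov(\Me)\leq\non(\SN)\leq\non(\Nu)$. The least size of a cofinal family of
countable subsets of $\kappa$ is denoted by $\cof[\kappa]^\omega$. It equals
$\kappa$ when $\omega_1\leq\kappa<\aleph_\omega$. We prove three assertions:
\[
\max\{\non(\Me),\cov(\Me)\}\leq\gr^*. \tag{I}
\]
\[
\textit{If }\kappa=\cof[\kappa]^\omega\geq\max\{\non(\Me),\non(\SN)\},
\textit{ then }\gr\leq\kappa. \tag{II}
\]
\[
\begin{array}{c}
\textit{Each of }\cof(\Me)<\gr^*\textit{ and }\gr<\non(\SN)\textit{ is consistent,}\\
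\textit{and so is }\cof(\Nu)<\gr^*\textit{, relative to large cardinals.}
\end{array}\tag{III}
\]
In particular $\gr=\gr^*=\non(\Me)$ whenever
$\non(\Nu)\leq\non(\Me)<\aleph_\omega$. We also show that $\gr=\gr^*$ whenever
$\cof[\gr^*]^\omega=\gr^*$.

The strongest earlier extension of Brech's theorem known to us is due to Sobota
and Zdomskyy \cite{SZ1}. They showed that ground model $\sigma$-complete algebras
keep the Grothendieck and Nikodym properties under proper forcings which have the
Laver property and keep the old reals nonmeager. Theorem \ref{forcing} weakens the
first of these two conditions and shows that the second is necessary. In ZFC,
Sobota \cite{Sobota} obtained an algebra of size $\kappa$ with the Nikodym
property when $\kappa=\cof[\kappa]^\omega\geq\cof(\Nu)$. For the Grothendieck
property we know of no earlier ZFC upper bound other than $\cc$. The algebra which
gives (II) has both properties, so Sobota's bound is improved too.

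As for lower bounds, the results of \cite{HLO,Haydon} give $\pp\leq\gr^*$, and
$\gr$ was known to be at least $\mathfrak s$, $\cov(\Me)$ and $\cov(\Nu)$ (see
\cite{SZ2}). Since $\mathfrak s,\mathfrak b,\cov(\Nu)\leq\non(\Me)$, assertion (I)
contains these bounds. It also settles problems left open in \cite{SZ1,SZ2}: we
have $\mathfrak b\leq\gr$, so $\gr=\omega_2$ in the Laver model, and by Theorem
\ref{forcing} a dominating real destroys the Grothendieck property of every
infinite ground model algebra. Applying (II) in Brendle's model of
$\cof(\Nu)=\omega_2<\mathfrak a$, recalled in \cite[Section 6]{SZ1}, we get the
consistency of $\gr<\mathfrak a$. This answers Question 6.7 of that paper.

It is natural to hope that (I) or (II) gives the exact value. Assertion (III)
refutes both hopes. In fact we produce two models which agree on all the cardinals
of Cicho\'n's diagram and disagree on $\gr$. We do not have an exact combinatorial
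description of $\gr$ when the two bounds differ.

Brian and Dow \cite{BrianDow} studied the least number $\mathfrak s(\mathbb R)$ of
open sets which split all infinite sets of reals, in connection with compact
spaces without convergent sequences. They proved that
$\mathfrak s(\mathbb R)\leq\max\{\mathfrak b,\non(\Nu)\}$, and that each of
$\cof(\Me)<\mathfrak s(\mathbb R)$ and $\mathfrak s(\mathbb R)<\non(\Nu)$ is
consistent. These are the closest analogues of (II) and (III). Our Lemma
\ref{capture} is related to their random choice of open sets and to the counting
arguments of \cite{Brech,SZ1}. Chains of length $\omega_1$ are used as in
\cite{Sobota,BrianDow}.

Banach spaces are real, and a measure on $\B$ is a bounded finitely additive real
function, identified with an element of $C(S(\B))^*$. An antichain is a sequence
of pairwise disjoint elements. A sequence $(\mu_n)$ of measures is pointwise null
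if $\mu_n(b)\to0$ for all $b\in\B$. For norm bounded sequences this is the same as
being weak$^*$ null. The algebra $\B$ has the Nikodym property if all pointwise
null sequences are norm bounded. We put $\C_0=Clop(2^\N)$ and use the following
known results.
\begin{itemize}
\item (Dieudonn\'e--Grothendieck, \cite[Chapter VII]{Diestel}.) A bounded
pointwise null sequence $(\mu_n)$ is weakly null if and only if
$\lim_k\sup_n|\mu_n(a_k)|=0$ for every antichain $(a_k)$.
\item (Hagler--Johnson \cite{HJ}; see \cite[Section 3.1]{GK}.) A nonreflexive
Grothendieck space contains an isomorphic copy of $\ell_1$.
\item (Haydon \cite{Haydon}; see \cite[Section 3.1]{GK}.) The dual of a
nonreflexive Grothendieck space contains a copy of $L_1(\{0,1\}^\pp)$.
\item (Bartoszy\'nski; see \cite[Section 2.4]{BJ}.) Given fewer than $\non(\Me)$
functions in $\N^\N$, some function is eventually different from each of them. In
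the version for models: if $V\cap2^\N$ is meager in $V[G]$, then some function in
$V[G]$ is eventually different from each member of $V\cap\N^\N$.
\end{itemize}

Section 2 contains the combinatorial lemmas. In Section 3 we derive (I), (II) and
their forcing versions, and in Section 4 we prove (III).

\section{Some combinatorial lemmas}

In this section $M$ is either an elementary submodel of some large $H(\theta)$, or
the ground model $V$, in which case we argue in a generic extension. When an
element of $M$ is called countable or $\sigma$-complete, this is meant in the
sense of $M$. Consider the following conditions.
\begin{itemize}
\item[(A)] Each countable subset of $M$ is included in a countable element of $M$.
\item[(B)] $M\cap2^\N$ is not meager.
\item[(C)] There is an increasing $h\in M\cap\N^\N$ such that, for every choice of
$s_j\in2^{h(j)}$ $(j\in\N)$, some $x\in M\cap2^\N$ extends none of the $s_j$.
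\end{itemize}
Thus (C) says that $M\cap2^\N$ fails to have strong measure zero, with a witness
in $M$. Under (B), $M$ is nonmeager in $\N^\N$. It is then nonmeager in
$\prod_k\Pi_k$ for every sequence $(\Pi_k)\in M$ of nonempty countable discrete
sets, because this product is the image of $\N^\N$ under a continuous open map
coded in $M$.

Let $\C$ be a countable Boolean algebra. We call $\D\subseteq\C$ \emph{large} if
there are a measure $\nu\geq0$ on $\C$ with $\nu(1)\leq1$, a number $\eta>0$ and
an antichain $(a_n)$ in $\C$ such that
\[
\nu(c)<\eta\ \Longrightarrow\ a_n\setminus c\in\D\text{ for all but finitely many }n
\]
for each $c\in\C$. None of $\D$, $\nu$, $(a_n)$ has to belong to $M$. Our last
condition is:
\begin{itemize}
\item[(D)] For every countable Boolean algebra $\C\in M$ and every large
$\D\subseteq\C$, there is an antichain $(e_k)\in M$ in $\C$ with $e_k\in\D$ for
infinitely many $k$.
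\end{itemize}

\begin{lema}\label{capture}
Conditions {\rm(B)} and {\rm(C)} imply {\rm(D)}.
\end{lema}
\begin{proof}
Let $\nu$, $\eta$, $(a_n)$ witness that $\D$ is large, and fix $r\in\N$ with
$2^{-r}<\eta$. Divide $\N$ into consecutive intervals $J_k$ of length $2^{k+r+1}$
and put $l_k=h(\max J_k)$. Let $\Pi_k$ be the set of all families of pairwise
disjoint elements of $\C$ indexed by the binary sequences of length $l_k$. The
sequence $(\Pi_k)$ is in $M$.

For $g\in\prod_k\Pi_k$, let $\C_{g,k}$ be the finite algebra generated by the
entries of $g(0),\dots,g(k-1)$. Call $k$ \emph{good} for $g$ if
$g(k)_s\setminus c\in\D$ for all $s\in2^{l_k}$ and all $c\in\C_{g,k}$ with
$\nu(c)<\eta$. Whatever $g(0),\dots,g(k-1)$ are, $k$ becomes good if we fill
$g(k)$ with sufficiently late terms of $(a_n)$. Hence comeager many $g$ have
infinitely many good $k$. By (B) we can fix such a $g$ in $M$.

The set $S_k=\{s\in2^{l_k}:\nu(g(k)_s)\geq2^{-k-r-1}\}$ has at most $|J_k|$
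elements. So we can choose $s_j\in2^{h(j)}$, for $j\in J_k$, such that every
member of $S_k$ extends one of them. By (C) there is $x\in M\cap2^\N$ with
$x|l_k\notin S_k$ for all $k$. Put
\[
b_k=g(k)_{x|l_k},\qquad c_k=\bigvee_{j<k}b_j,\qquad e_k=b_k\setminus c_k .
\]
Then $(e_k)$ is an antichain which belongs to $M$. Since $c_k\in\C_{g,k}$ and
$\nu(c_k)\leq2^{-r}<\eta$, we have $e_k\in\D$ for every good $k$.
\end{proof}

The next proof combines the use of almost disjoint families in
\cite[Lemma 2.1]{Brech}, which goes back to Rosenthal, with the classical category
proof of the Vitali--Hahn--Saks theorem.

\begin{lema}\label{exhaustive}
Assume {\rm(B)}. Let $\B\in M$ be a $\sigma$-complete Boolean algebra, let
$(e_k)\in M$ be an antichain in $\B$, and let $(\mu_n)$ be a pointwise null
sequence of measures on $\B\cap M$. Then $\lim_k\sup_n|\mu_n(e_k)|=0$.
\end{lema}
\begin{proof}
Suppose that $I=\{k:\sup_n|\mu_n(e_k)|>\delta\}$ is infinite for some $\delta>0$.
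For $Z\in\wp(\N)\cap M$ put $e(Z)=\bigvee_{k\in Z}e_k\in\B\cap M$ and
\[
\rho_n(Z)=|\mu_n|(e(Z))-\sum_{k\in Z}|\mu_n|(e_k).
\]
Each $\rho_n$ is a nonnegative measure which vanishes on finite sets.

By (B) there is $(t_k)\in M\cap\prod_k2^k$ such that every finite binary sequence
is extended by some $t_k$ with $k\in I$. For $z\in2^\N$ let
$Y_z=\{k:t_k\subseteq z\}$. These sets have pairwise finite intersections.
Therefore all but countably many $z\in M\cap2^\N$ satisfy $\rho_n(Y_z)=0$ for
every $n$. Moreover $Y_z\cap I$ is infinite for comeager many $z$. Using (B) again,
fix $Y=Y_z\in M$ with both properties.

The functions $m_n(Z)=\sum_{k\in Z}\mu_n(e_k)$ are continuous on $\wp(Y)$. For
$Z\in\wp(Y)\cap M$ we have $|\mu_n(e(Z))-m_n(Z)|\leq\rho_n(Z)=0$. So $m_n\to0$
pointwise on the nonmeager set $\wp(Y)\cap M$. Hence, for some $n_0$, the closed
set
\[
F=\{Z\subseteq Y:|m_n(Z)|\leq\delta/2\text{ for all }n\geq n_0\}
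\]
has an interior point $Z$. If $k\in Y$ is large, then $Z\cup\{k\}$ and
$Z\setminus\{k\}$ both lie in $F$, and so $|\mu_n(e_k)|\leq\delta$ for all
$n\geq n_0$. For large $k$ the same inequality holds for the finitely many
$n<n_0$. Thus $Y\cap I$ is finite, a contradiction.
\end{proof}

\begin{prop}\label{criterion}
Assume {\rm(A)}, {\rm(B)} and {\rm(D)}. If $\B\in M$ is a $\sigma$-complete
Boolean algebra, then $\B\cap M$ has the Grothendieck and Nikodym properties.
\end{prop}
\begin{proof}
Suppose that one of the properties fails. We find a pointwise null sequence
$(\mu_n)$, a number $\varepsilon>0$ and a countable subalgebra $\C\in M$ of $\B$
for which
\[
\D=\{c\in\C:\sup_n|\mu_n(c)|>\varepsilon\}
\]
is large. The antichain given by (D) then contradicts Lemma \ref{exhaustive}.

If the Grothendieck property fails, the Dieudonn\'e--Grothendieck theorem gives a
pointwise null sequence $(\mu_n)$ with $\|\mu_n\|\leq1$, an antichain $(a_n)$ and
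$\varepsilon>0$ such that $|\mu_n(a_n)|>2\varepsilon$. By (A), a countable
subalgebra $\C\in M$ contains all the $a_n$. After passing to a subsequence,
$\nu(c)=\lim_n|\mu_n|(c)$ exists for all $c\in\C$. If $\nu(c)<\varepsilon$, then
for large $n$
\[
|\mu_n(a_n\setminus c)|\geq|\mu_n(a_n)|-|\mu_n|(c)>\varepsilon .
\]
So $\D$ is large.

If the Nikodym property fails, take a pointwise null sequence $(\mu_n)$ which is
not norm bounded, and put $\varepsilon=1$. By (A) the numbers $\mu_n(d)$, for
$n\in\N$ and $d\in\C$, are unbounded for some countable subalgebra $\C\in M$. The
elements $c\in\C$ for which $\{\mu_n(d):n\in\N,\ d\in\C,\ d\leq c\}$ is bounded
form a proper ideal. Let $u=\{u_n:n\in\N\}$ be an ultrafilter on $\C$ disjoint
from this ideal.

For $c\in u$ there are $d\leq c$ in $\C$ and $n$ with
$|\mu_n(d)|>1+\sup_i|\mu_i(c)|$. Both $d$ and $c\setminus d$ are then in $\D$, and
one of them is not in $u$. So we can recursively choose $a_n\in\D\setminus u$
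which is below $u_0\wedge\dots\wedge u_n$ and disjoint from
$a_0,\dots,a_{n-1}$. Every $c\notin u$ is disjoint from all but finitely many
$a_n$. Hence $\D$ is large, with $\eta=1$ and with $\nu$ the two-valued measure
given by $u$.
\end{proof}

We turn to the lemmas needed for the lower bound. For Boolean algebras
$\C\subseteq\A$, say that $\A$ is \emph{Grothendieck over} $\C$ if every bounded
pointwise null sequence of measures on $\A$ restricts to a weakly null sequence of
measures on $\C$. This property persists when $\A$ is enlarged.

\begin{lema}\label{transfer}
Every countable subalgebra $\C$ of $\wp(\N)$ is contained in a subalgebra $\A$ of
$\wp(\N)$ which has size at most $\gr^*$ and is Grothendieck over $\C$.
\end{lema}
\begin{proof}
Let $X$ be a nonreflexive Grothendieck space of density $\gr^*$ and fix a copy of
$\ell_1$ in $X$. For a subalgebra $\A$ of $\wp(\N)$, identify $C(S(\A))$ with the
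closed span of $\{\chi_a:a\in\A\}$ in $\ell_\infty$. Choose a surjective operator
$Q:\ell_1\to C(S(\C))$ and extend it to an operator $T:X\to\ell_\infty$.
Approximating by simple functions, we find $\A\supseteq\C$ of size at most $\gr^*$
with $T[X]\subseteq C(S(\A))$.

Let $(\mu_n)$ be bounded and pointwise null on $\A$. Then $(T^*\mu_n)$ is weak$^*$
null in $X^*$, hence weakly null. Restricting to $\ell_1$, we see that
$(Q^*(\mu_n|\C))$ is weakly null. Since $Q^*$ is an isomorphic embedding, so is
$(\mu_n|\C)$.
\end{proof}

As $\C_0$ embeds in $\wp(\N)$, some algebra of size at most $\gr^*$ is
Grothendieck over $\C_0$. Case (b) below is a form of an argument of Koppelberg and
Geschke (see \cite[Section 3]{SZ2}).

\begin{lema}\label{obstruction}
An algebra $\A\supseteq\C_0$ is not Grothendieck over $\C_0$ in any of the
following cases:
\begin{itemize}
\item[(a)] $S(\A)$ has a convergent sequence whose terms have pairwise distinct
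traces on $\C_0$;
\item[(b)] $|\A|<\cov(\Me)$;
\item[(c)] $|\A|<\non(\Me)$;
\item[(d)] we work in an extension $V[G]$ where $V\cap2^\N$ is meager, and $\A$,
with its subalgebra $\C_0$, belongs to $V$.
\end{itemize}
In each case $\A$ also fails to have the Nikodym property.
\end{lema}
\begin{proof}
(a) If $u_n\to u$, then $(\delta_{u_n}-\delta_u)$ and
$(n(\delta_{u_n}-\delta_u))$ are pointwise null. The restriction of the first
sequence to $\C_0$ is not weakly null, because on the singleton of the trace of
$u$ it eventually takes the value $-1$.

(b) By Sikorski's extension theorem, the identity of $\C_0$ extends to a
homomorphism $\phi$ from $\A$ to the regular open algebra of $2^\N$. The set $D$ of
points which lie on the boundary of no $\phi(a)$ is dense, since $|\A|<\cov(\Me)$.
For $x\in D$, the set $u_x=\{a:x\in\phi(a)\}$ is an ultrafilter with trace $x$, and
the map $x\mapsto u_x$ is continuous. As $D$ contains a nontrivial convergent
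sequence with its limit, (a) applies.

(c) and (d). Extend the product measure on $\C_0$ to a probability measure
$\lambda$ on $\A$. In case (d) do this in $V$. Let $B_n\in\C_0$ consist of the
sequences whose first $1$ is at place $n$, and let $r_i(x)=(-1)^{x(i)}$. We regard
$r_i$ as a function on $S(\A)$ and define measures of norm one by
\[
\mu_{n,i}(a)=2^{n+1}\int_{a\wedge B_n}r_{n+1+i}\,d\lambda\qquad(a\in\A).
\]
For fixed $n$ the functions $r_{n+1+i}$ are orthonormal with respect to the
probability $2^{n+1}\lambda|B_n$. By Bessel's inequality
$\sum_i\mu_{n,i}(a)^2\leq1$, so the set
\[
T_a(n)=\{i:|\mu_{n,i}(a)|\geq(n+1)^{-2}\}
\]
has at most $w(n)=(n+1)^4$ elements.

For each $n$ identify the set of indices $i$ with $\N^{w(n)}$. Write
$T_a(n)\subseteq\{t^a_{n,j}:j<w(n)\}$ and put $g_a(n,j)=t^a_{n,j}(j)$. In case (d)
the functions $g_a$ can be taken in $V$. By Bartoszy\'nski's theorem, there is a
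function $f$ on the countable set $\{(n,j):j<w(n)\}$ which agrees with each $g_a$
only finitely often. Let $i_n=(f(n,j))_{j<w(n)}$ and $\mu_n=\mu_{n,i_n}$. For every
$a$ we have $i_n\notin T_a(n)$ for all large $n$. Hence $(\mu_n)$ and $(n\mu_n)$
are pointwise null. On the other hand, the sets $a_n=B_n\cap\{r_{n+1+i_n}=1\}$ form
an antichain in $\C_0$, and $\mu_n(a_n)=1/2$.
\end{proof}

\section{The proof of the main theorems}

\begin{teo}\label{main}
Every nonreflexive Grothendieck space has density at least
$\max\{\non(\Me),\cov(\Me)\}$. Moreover, let $\kappa$ be an uncountable cardinal
with $\cof[\kappa]^\omega=\kappa$.
\begin{enumerate}
\item If $\kappa\geq\max\{\non(\Me),\non(\SN)\}$, then $\wp(\N)$ has an infinite
subalgebra of size at most $\kappa$ with the Grothendieck and Nikodym properties.
\item If $\kappa\geq\gr^*$, then $\kappa\geq\gr$.
\end{enumerate}
\end{teo}
\begin{proof}
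The first statement follows from Lemma \ref{transfer} and cases (b) and (c) of
Lemma \ref{obstruction}.

(1) Take a nonmeager set and a set which is not of strong measure zero, both of
size at most $\kappa$. Let $h$ witness the property of the second set. Build an
increasing chain $(M_\xi)_{\xi<\omega_1}$ of elementary submodels of $H(\theta)$ of
size $\kappa$ as follows. The model $M_0$ includes both sets and contains $h$, and
$M_{\xi+1}$ includes a cofinal family of countable subsets of $M_\xi$. The union
$M$ satisfies (A), (B) and (C). By Lemma \ref{capture} and Proposition
\ref{criterion}, the algebra $\wp(\N)\cap M$ is as required.

(2) Build an increasing chain $(\A_\xi)_{\xi<\omega_1}$ of infinite subalgebras of
$\wp(\N)$ of size at most $\kappa$. Given $\A_\xi$, choose a cofinal family of at
most $\kappa$ countable subalgebras of $\A_\xi$, and use Lemma \ref{transfer} to
make $\A_{\xi+1}$ Grothendieck over each of them. Let $\A$ be the union of the
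chain. Any antichain $(a_k)$ of $\A$ lies in a countable subalgebra over which $\A$
is Grothendieck. Hence $\lim_k\sup_n|\mu_n(a_k)|=0$ for every bounded pointwise
null sequence $(\mu_n)$ on $\A$. By the Dieudonn\'e--Grothendieck theorem, $\A$ has
the Grothendieck property.
\end{proof}

\begin{teo}\label{forcing}
Let $V[G]$ be a proper forcing extension in which $M=V$ satisfies {\rm(C)}. This is
the case if $V\cap2^\N$ is not null, and also if the forcing has the Laver property.
Then the following are equivalent in $V[G]$:
\begin{enumerate}
\item $V\cap2^\N$ is not meager;
\item every Boolean algebra which is $\sigma$-complete in $V$ has the Grothendieck
and Nikodym properties;
\item some infinite Boolean algebra from $V$ has one of these properties.
\end{enumerate}
The implication $(3)\Rightarrow(1)$ holds in every generic extension.
\end{teo}
\begin{proof}
If $V\cap2^\N$ has outer measure greater than $2^{-r}$, then $h(j)=j+r+1$ witnesses
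(C). If the forcing has the Laver property, take $h(j)=2j+2$. Given
$s_j\in2^{h(j)}$, there is $(T_j)\in V$ with $s_j\in T_j\subseteq2^{h(j)}$ and
$|T_j|\leq2^j$. The points extending a member of $\bigcup_jT_j$ form a set of
measure at most $1/2$, so some $x\in V$ lies outside it.

Properness gives (A), so $(1)\Rightarrow(2)$ follows from Lemma \ref{capture} and
Proposition \ref{criterion}. Clearly (2) implies (3). Now assume that $V\cap2^\N$
is meager, and let $\A\in V$ be infinite. If $\A$ contains a copy of $\C_0$ in $V$,
then Lemma \ref{obstruction}(d) shows that it has neither property. Otherwise
$S(\A)$ is scattered in $V$ and has a nontrivial convergent sequence. This sequence
still converges in $V[G]$, which again excludes both properties.
\end{proof}

\section{The limits of the main theorems}

The first two parts of (III) are contained in the following theorem.

\begin{teo}\label{models}
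Assume CH and let $\kappa=\kappa^\omega>\omega_1$. There are proper, cardinal
preserving forcings $\mathbb P$ and $\mathbb E$, both forcing
$\cof(\Me)=\omega_1$ and $\cc=\kappa$, such that:
\begin{enumerate}
\item $\mathbb P$ forces $\gr^*=\gr=\kappa$;
\item $\mathbb E$ forces that $\non(\SN)=\kappa$ and that $\wp(\N)\cap V$ has the
Grothendieck property, so that $\gr^*=\gr=\omega_1$.
\end{enumerate}
\end{teo}

Each forcing will be a countable support product of $\kappa$ copies of a poset of
size $\omega_1$, and so will have the $\omega_2$-chain condition. Once it is known
to be proper, it preserves cardinals and forces $\cc\leq\kappa$. By the chain
condition, every structure of size less than $\kappa$ in $V[G]$ has a copy in
$V[G|S]$ for some $S\subseteq\kappa$ with $|S|<\kappa$. For $\alpha\notin S$, the
filter $G(\alpha)$ is generic over $V[G|S]$ for the ground model factor.

For both forcings we shall verify:
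\begin{itemize}
\item[$(*)$] every dense subset of the tree $2^{<\N}$ in $V[G]$ which is closed
under extensions includes a dense subset belonging to $V$.
\end{itemize}
Together with properness, $(*)$ shows that every meager set is contained in a
meager $F_\sigma$ set coded in $V$. Hence $\cof(\Me)=\omega_1$, and $M=V$ satisfies
(B). Fix an enumeration $(t_k)$ of $2^{<\N}$.

\begin{proof}[Proof of Theorem \ref{models}(1)]
Let $\Gamma$ be $\wp(\N)$, identified with $2^\N$, with symmetric difference as
addition. For increasing $m\in\N^\N$ put
\[
C_m=\{y\in\Gamma:|y\cap[0,m(j))|\leq j\text{ for all }j\}.
\]
Thus $y\in C_m$ when its $j$th element, counting from $0$, is at least $m(j)$
whenever it exists. Each $C_m$ is compact in the Cantor topology. We have
$C_m\cap C_{m'}=C_{\max(m,m')}$, and $C_{m'}+C_{m'}\subseteq C_m$ if
$m'(j)=m(2j+1)$. So the sets $C_m$ form a neighborhood base at $0$ for a group
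topology $\tau$. It refines the Cantor topology, and $\{n\}\to0$ in $\tau$. (This
is a variant of the topologies determined by sequences studied in \cite{PZ}.)

Let $\mathbb Q$ consist of $\Gamma$ and the sets $x+\Int_\tau C_m$, ordered by
inclusion. Let $\mathbb P$ be the countable support product of $\kappa$ copies of
$\mathbb Q$. We view its conditions as boxes in $\Gamma^\kappa$. They form a
translation invariant base of a group topology, to which all topological terms
refer unless we say otherwise. Two conditions are compatible exactly when they
intersect.

Let $N\prec H(\theta)$ be countable with $\mathbb P\in N$, and let
$p\in\mathbb P\cap N$. Enumerate $N\cap\kappa$ without repetitions as $(\alpha_i)$.
Let $L_k$ consist of all $y\in\Gamma^\kappa$ such that $|y(\alpha_i)|\leq k$ for
$i<k$ and all other coordinates are empty. Each $L_k$ is a countable subset of $N$.
It is compact, being a finite sum of convergent sequences with their limits. Put
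$L=\bigcup_kL_k$.

\medskip
\noindent\textbf{Claim 1.} \emph{There is $z\in p$ such that, for every $y\in L$
and every dense $D\subseteq\mathbb P$ in $N$, the point $z+y$ belongs to a member
of $D\cap N$.}

\smallskip
\noindent\emph{Proof of Claim 1.} List the pairs $(y,D)$ as $(y_i,D_i)$ and put
$p_0=p$. Given $p_i\in N$, choose in $N$ a box $K_i\subseteq p_i$ whose factors are
translates of sets $C_m$ on a countable set of coordinates, and $\Gamma$ elsewhere.
It has nonempty interior, so there is a condition $p_{i+1}\subseteq K_i$ in $N$
with $p_{i+1}+y_i\in D_i$. The sets $K_i$ decrease and are compact in the product
of the Cantor topologies. Any $z\in\bigcap_iK_i=\bigcap_ip_i$ works. $\square$

\medskip
\noindent\textbf{Claim 2.} \emph{Suppose that, for each $k$, the set $U_k$ is a
union of conditions from $N$ and includes $z+L_k$. Then some condition $q\leq p$ is
included in $\bigcap_kU_k$.}

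\smallskip
\noindent\emph{Proof of Claim 2.} By compactness, $z+L_k+W_k\subseteq U_k$ for some
neighborhood $W_k$ of $0$. Membership in $U_k$ depends only on the coordinates
$\alpha_i$, so we may take
\[
W_k=\{y:y(\alpha_i)\in C_{m_{k,i}}\text{ for all }i\}.
\]
Put $m_i(j)=\max\{m_{k,i}(j):k\leq i+j\}$ and
$W=\{y:y(\alpha_i)\in C_{m_i}\text{ for all }i\}$.

Let $y\in W$ and $k\in\N$. If $i\geq k$, then $m_i\geq m_{k,i}$, so
$y(\alpha_i)\in C_{m_{k,i}}$. If $i<k$, delete the first $k$ elements of
$y(\alpha_i)$, or all of them if there are fewer. The $j$th remaining element is at
least $m_i(j+k)\geq m_{k,i}(j)$, so what remains is in $C_{m_{k,i}}$. Thus
$W\subseteq L_k+W_k$ for all $k$. Hence $p\cap\bigcap_kU_k$ includes the
neighborhood $p\cap(z+W)$ of $z$. $\square$

\medskip
Let $(D_k)$ list the dense subsets of $\mathbb P$ which are in $N$, and apply Claim
2 to $U_k=\bigcup(D_k\cap N)$. Every extension of the resulting $q$ meets a member
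of $D_k\cap N$. So $q$ is $N$-generic, and $\mathbb P$ is proper.

To prove $(*)$, let $\dot O\in N$ name a dense subset of $2^{<\N}$ closed under
extensions. Let $U(t)$ be the union of the conditions in $N$ which force
$t\in\dot O$. This open set grows when $t$ is extended. By Claim 1, for all
$w\in z+L$ and all $t$ there is $t'\supseteq t$ with $w\in U(t')$. Extend $t_k$
successively to deal with each point of the countable set $z+L_k$. By compactness,
at some finite stage we reach $t_k'\supseteq t_k$ with $z+L_k\subseteq U(t_k')$.
Claim 2 gives $q\leq p$ included in all the $U(t'_k)$. This $q$ forces
$\{t'_k:k\in\N\}\subseteq\dot O$.

Finally, suppose that $\gr^*<\kappa$ in $V[G]$. By Lemma \ref{transfer}, some
$\A\supseteq\C_0$ of size less than $\kappa$ is Grothendieck over $\C_0$. We may
assume that $\A\in V'=V[G|S]$ with $|S|<\kappa$. Take $\alpha\notin S$ and let
$H=G(\alpha)$. The members of $\C_0$ which include a condition from $H$ form an
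ultrafilter, that is, a point $x_H\in\Gamma$. In $V'$ choose a $\mathbb Q$-name
$\dot u$ which every condition forces to be an ultrafilter on $\A$ with trace
$x_H$.

Translation by $\{n\}$ is an automorphism of $\mathbb Q$, so
$H_n=\{q+\{n\}:q\in H\}$ is also generic over $V'$. Let $u$ and $u_n$ be the values
of $\dot u$ under $H$ and $H_n$. The traces $x_H+\{n\}$ of the $u_n$ are pairwise
distinct. We show that $u_n\to u$.

Let $a\in u$, and let $q\in H$ force $a\in\dot u$. The conditions $q'$ such that
$q'+\{n\}\subseteq q$ for all large $n$ are dense below $q$. Indeed, any $r\leq q$
includes a set $x+C_m+C_m$, and we can take $q'=x+\Int_\tau C_m$. Some such $q'$ is
in $H$. Hence $q\in H_n$, and so $a\in u_n$, for all large $n$. This contradicts
Lemma \ref{obstruction}(a). Therefore $\kappa\leq\gr^*\leq\gr\leq\cc\leq\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{models}(2)]
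We use a product of Silver type versions of Miller's infinitely equal forcing
\cite{Miller}, and a fusion argument like that of \cite{Brech}. A condition of
$\mathbb E$ is a function $p$ whose domain is a countable subset of
$\kappa\times\N$, such that $p(\alpha,n)$ is a binary sequence of length $n$ and
every row $\{\alpha\}\times\N$ has infinitely many \emph{free} cells, that is,
cells outside the domain. Stronger conditions are larger functions.

For a finite set $F$ of free cells of $p$, let $\Sigma(F)$ be the finite set of
conditions with domain $F$. Write $q\leq_Fp$ if $q\leq p$ and the cells of $F$ are
free in $q$. Then $\{q\cup\sigma:\sigma\in\Sigma(F)\}$ is predense below $q$. Any
extension of $p\cup\sigma$ has the form $q\cup\sigma$ with $q\leq_Fp$. So, treating
the $\sigma$ one at a time, for any dense open $D$ we find $q\leq_Fp$ with
$q\cup\sigma\in D$ for all $\sigma\in\Sigma(F)$.

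In a fusion we construct $p_{k+1}\leq_{F_k}p_k$ with $F_k$ increasing. By
bookkeeping we arrange that $\bigcup_kF_k$ has infinitely many cells in each row
used by some $p_k$. Then $\bigcup_kp_k$ is a condition. A fusion whose steps are
taken in a countable elementary submodel, and which treats all its dense open sets,
shows that $\mathbb E$ is proper. For $(*)$, at step $k$ extend $t_k$ once for each
$\sigma\in\Sigma(F_k)$, obtaining $t'_k\supseteq t_k$ and $p_{k+1}$ which forces
$t'_k\in\dot O$.

We now verify (D) for $M=V$. Let $\C\in V$ be countable. We work below a condition
which forces that $\dot\D\subseteq\C$ is large, with witnesses $\dot\nu$,
$(\dot a_n)$ and a rational $\eta$.

\medskip
\noindent\textbf{Claim 3.} \emph{Let $p$ force $\dot\nu(c)<\eta$, let $F$ be a
finite set of free cells of $p$, let $\sigma\in\Sigma(F)$ and let $\delta>0$. There
are $b\in\C$ and $q\leq_Fp$ such that $q\Vdash\dot\nu(b)<\delta$ and
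$q\cup\sigma\Vdash b\setminus c\in\dot\D$.}

\smallskip
\noindent\emph{Proof of Claim 3.} Fix an integer $l>|\Sigma(F)|/\delta$. By
deciding $l$ sufficiently late terms of $(\dot a_n)$, find $p'\leq_Fp$ and pairwise
disjoint $b^1,\dots,b^l\in\C$ such that $p'\cup\sigma$ forces
$b^i\setminus c\in\dot\D$ for all $i$. Take $q\leq_Fp'$ such that each
$q\cup\sigma'$, for $\sigma'\in\Sigma(F)$, decides the set
$\{i:\dot\nu(b^i)\geq\delta\}$. Each decided set has at most $1/\delta$ elements,
so some $i$ is in none of them. Put $b=b^i$. $\square$

\medskip
Perform a fusion, applying Claim 3 at step $k$ once for every
$\sigma\in\Sigma(F_k)$. Number all these applications consecutively. In the $j$th
one, which produces $b_j$, use $c=\bigvee_{i<j}b_i$ and $\delta=2^{-j-1}\eta$. The
earlier applications ensure that $\dot\nu(c)<\eta$ is forced. The elements
$e_j=b_j\setminus\bigvee_{i<j}b_i$ form an antichain in $V$. The fusion condition
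forces that each step contributes some $j$ with $e_j\in\dot\D$. This proves (D),
and Proposition \ref{criterion} shows that $\wp(\N)\cap V$ has the Grothendieck
property.

It remains to compute $\non(\SN)$. In $V[G]$, let $X\subseteq2^\N$ have size less
than $\kappa$ and let $h$ be strictly increasing. Choose $S$ of size less than
$\kappa$ with $X,h\in V[G|S]$. Let $x$ be the generic function in some row
$\alpha\notin S$, and define
\[
s_j=\sum_{h(j)\leq n<h(j+1)}x(n)|h(j)\pmod2 .
\]
Every condition has a free cell $(\alpha,n)$ with $n$ in one of these intervals. By
filling the cells of that interval we can give the corresponding $s_j$ any value.
So, by genericity, each member of $X$ extends some $s_j$. Thus $X$ has strong
measure zero, and $\non(\SN)=\cc=\kappa$.
\end{proof}

Take $\kappa=\omega_2$. By Theorem \ref{main}(1), $\non(\SN)=\omega_2$ holds in the
extension by $\mathbb P$ as well. Both models therefore satisfy
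$\cof(\Me)=\omega_1$ and $\non(\SN)=\non(\Nu)=\cc=\omega_2$, which fixes every
value in Cicho\'n's diagram. Yet $\gr=\omega_2$ in one of them and $\gr=\omega_1$ in
the other.

Our last result shows that the hypothesis $\kappa=\cof[\kappa]^\omega$ cannot be
removed from (II), even for $\kappa=\cof(\Nu)$. Its assumption is consistent
relative to a supercompact cardinal, by a theorem of Magidor \cite{Magidor}.

\begin{teo}\label{singular}
Assume $2^{\aleph_0}<\aleph_\omega$ and
$\aleph_\omega^{\aleph_0}>\aleph_{\omega+1}$. Then some ccc forcing extension
satisfies $\cof(\Nu)=\aleph_{\omega+1}<\gr^*$.
\end{teo}
\begin{proof}
Take a finite support iteration of ccc forcings of length $\omega_{\omega+1}$, with
intermediate models $V_\xi$. Choose the iterands so that $V_{\xi+1}$ satisfies
Martin's axiom and its continuum exceeds both $\aleph_\omega$ and the continuum of
$V_\xi$. Every family of at most $\aleph_\omega$ reals of the final model belongs
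to some $V_\xi$, so $\pp\geq\aleph_{\omega+1}$ in the final model. In $V_{\xi+1}$,
a single null Borel set includes all the null Borel sets coded in $V_\xi$. These
$\aleph_{\omega+1}$ sets are cofinal in $\Nu$. Hence
$\pp=\cof(\Nu)=\aleph_{\omega+1}$.

Suppose that in the final model a nonreflexive Grothendieck space $X$ has a dense
subset $D$ of size at most $\aleph_{\omega+1}$. By Haydon's theorem there is an
isomorphic embedding $J:L_1(\{0,1\}^\pp)\to X^*$. For $x\in D$, the functional
$f\mapsto(Jf)(x)$ is represented by some $g_x\in L_\infty(\{0,1\}^\pp)$ which
depends on countably many coordinates. By the ccc, these coordinates lie in a set
$S_x\in V$ which is countable in $V$.

In $V$ there is an almost disjoint family $\mathcal E$ of
$\aleph_\omega^{\aleph_0}$ countably infinite subsets of
$\omega_\omega\setminus\N$. It is obtained from the branches of the tree of finite
sequences of ordinals below $\omega_\omega$. Each $S_x$ has infinite intersection
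with at most $(2^{\aleph_0})^V<\aleph_\omega$ members of $\mathcal E$, since these
intersections are distinct subsets of $S_x$ lying in $V$. As
$|\mathcal E|>\aleph_{\omega+1}$, some $E\in\mathcal E$ has finite intersection
with every $S_x$. Enumerate $E$ without repetitions as $(\alpha_n)$.

Let $B_n\subseteq\{0,1\}^\pp$ consist of the points whose first $1$ is at place
$n\in\N$, and put $f_n(y)=2^{n+1}\chi_{B_n}(y)(-1)^{y(\alpha_n)}$. These functions
have norm one and disjoint supports. So $(Jf_n)$ is equivalent to the basis of
$\ell_1$ and is not weakly null. But $(Jf_n)(x)=\int f_ng_x=0$ whenever $x\in D$ and
$\alpha_n\notin S_x$. Hence $(Jf_n)$ is weak$^*$ null, a contradiction.
\end{proof}

Some large cardinal assumption is needed here. If there is no inner model with a
measurable cardinal, then $\cof[\kappa]^\omega=\kappa$ for all $\kappa$ of
uncountable cofinality (see \cite[Section 1]{BrianDow}), and (II) gives
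$\gr\leq\cof(\Nu)$.

The position of $\gr$ and $\gr^*$ with respect to Cicho\'n's diagram is now
complete. The provable lower bounds are exactly the entries lying below
$\non(\Me)$ or $\cov(\Me)$, because $\gr<\non(\Nu)$ is consistent by Theorem
\ref{models} and $\gr<\mathfrak d$ holds in the Miller model \cite{SZ1}. Granted
the consistency of large cardinals, Theorem \ref{singular} shows that the only
provable upper bound in the diagram is $\cc$.

\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of
the Real Line}, A K Peters, 1995.

\bibitem{Brech} C. Brech, \emph{On the density of Banach spaces $C(K)$ with the
Grothendieck property}, Proc. Amer. Math. Soc. 134 (2006), 3653--3663.

\bibitem{BrianDow} W. Brian and A. Dow, \emph{Small cardinals and small Efimov
spaces}, arXiv:1901.06055.

\bibitem{Diestel} J. Diestel, \emph{Sequences and Series in Banach Spaces},
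Springer, 1984.

\bibitem{GK} M. Gonz\'alez and T. Kania, \emph{Grothendieck spaces: the landscape
and perspectives}, Japan. J. Math. 16 (2021), 247--313.

\bibitem{HJ} J. Hagler and W. B. Johnson, \emph{On Banach spaces whose dual balls
are not weak$^*$ sequentially compact}, Israel J. Math. 28 (1977), 325--330.

\bibitem{Haydon} R. Haydon, \emph{An unconditional result about Grothendieck
spaces}, Proc. Amer. Math. Soc. 100 (1987), 511--516.

\bibitem{HLO} R. Haydon, M. Levy and E. Odell, \emph{On sequences without weak$^*$
convergent convex block subsequences}, Proc. Amer. Math. Soc. 100 (1987), 94--98.

\bibitem{Magidor} M. Magidor, \emph{On the singular cardinals problem I}, Israel J.
Math. 28 (1977), 1--31.

\bibitem{Miller} A. W. Miller, \emph{Some properties of measure and category},
Trans. Amer. Math. Soc. 266 (1981), 93--114.

\bibitem{PZ} I. Protasov and E. Zelenyuk, \emph{Topologies on Groups Determined by
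Sequences}, VNTL, Lviv, 1999.

\bibitem{Sobota} D. Sobota, \emph{The Nikodym property and cardinal characteristics
of the continuum}, Ann. Pure Appl. Logic 170 (2019), 1--35.

\bibitem{SZ1} D. Sobota and L. Zdomskyy, \emph{Convergence of measures in forcing
extensions}, Israel J. Math. 232 (2019), 501--529; arXiv:1909.09387.

\bibitem{SZ2} D. Sobota and L. Zdomskyy, \emph{Convergence of measures after adding
a real}, arXiv:2110.04568.

\end{thebibliography}

\end{document}
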